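# A short proof, and a correction, of the phase transition in the intrinsically secure communications graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pinto and Win's main theorem states that the Poisson secrecy graph has a nontrivial phase transition for every eavesdropper density and every secrecy rate below the capacity of a link of length zero. We give a short proof. The subcritical half is one first-moment computation, with no lattice and no planar topology. The supercritical half is a direct comparison with independent site percolation. We also show that the theorem, as stated, is false when the channel gain is bounded, the rate is positive and the eavesdroppers are dense. Our proof gives the whole theorem for every gain function and rate for which it is true.

## 1. The model and the result

Let $\Phi$ and $\Psi$ be independent Poisson processes in $\mathbb R^2$ with intensities $\lambda>0$ and $\mu>0$ (written $\lambda_\ell$ and $\lambda_e$ in [1]). The points of $\Phi\cup\{0\}$ are *nodes*, and those of $\Psi$ are *eavesdroppers*. Put $R(x)=\operatorname{dist}(x,\Psi)$, and let $B(x,r)$ denote an open disc.

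The gain $g:(0,\infty)\to(0,\infty)$ is continuous and strictly decreasing to $0$, with $g(0):=g(0+)\le\infty$. For a fixed signal-to-noise ratio $P/\sigma^2>0$, put
$$C(r)=\log_2\Big(1+\frac{P\,g(r)}{\sigma^2}\Big),\qquad \varrho_{\max}=C(0)\in(0,\infty].$$
Given a rate $\varrho\ge0$, the graph has a directed edge between distinct nodes according to the rule
$$x\to y\iff C(|x-y|)>C(R(x))+\varrho. \tag{1}$$
This is equation (7) of [1].

Two nodes are *weakly* adjacent if there is an edge between them in at least one direction, and *strongly* adjacent if there are edges in both. Let $K^{\rm weak}$ and $K^{\rm strong}$ be the corresponding components of $0$. Let $K^{\rm out}$ be the set of nodes reachable from $0$ by directed paths, and $K^{\rm in}$ the set of nodes from which $0$ is reachable. For each of the four types $\diamond$, put
$$\theta^\diamond=\mathbb P(|K^\diamond|=\infty),\qquad \lambda_c^\diamond=\inf\{\lambda:\theta^\diamond>0\},\qquad \inf\emptyset=\infty.$$

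One length scale matters. For $\varrho<\varrho_{\max}$, define $r_0\in[0,\infty)$ by
$$\{r>0: C(r)+\varrho<\varrho_{\max}\}=(r_0,\infty).$$
Then **$r_0=0$ if and only if $\varrho=0$ or $g(0)=\infty$**. Otherwise $r_0=C^{-1}(\varrho_{\max}-\varrho)$. Since $C$ is strictly decreasing, (1) gives
$$x\to y\quad\Longrightarrow\quad R(x)>|x-y|\ \text{ and }\ R(x)>r_0. \tag{2}$$

**Theorem.** Let $\mu>0$. If $\varrho\ge\varrho_{\max}$, then $\theta^\diamond=0$ for all $\lambda$ and all $\diamond$. If $0\le\varrho<\varrho_{\max}$, the following hold.

**(a)** We have $\theta^\diamond=0$ for $\lambda<\lambda_c^\diamond$ and $\theta^\diamond>0$ for $\lambda>\lambda_c^\diamond$. Moreover,
$$0<\frac{\mu}{24}\le\lambda_c^{\rm weak}\le\lambda_c^{\rm out}\le\lambda_c^{\rm strong},\qquad \lambda_c^{\rm weak}\le\lambda_c^{\rm in}\le\lambda_c^{\rm strong}.$$

**(b)** If $\mu r_0^2<1/48$, then $\lambda_c^{\rm strong}<\infty$. In particular, this holds for every $\mu$ when $\varrho=0$ or $g(0)=\infty$.

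**(c)** If $\mu r_0^2\ge8$, then all four critical densities are infinite.

Theorem 3.1 of [1] asserts that the critical densities exist, are positive, are ordered as in (a), and are finite for *all* $\mu>0$ and $\varrho<\varrho_{\max}$. It also asserts that there is no percolation for $\varrho>\varrho_{\max}$.

When $r_0=0$, we prove all of this. When $r_0>0$, we prove all of it except finiteness for all $\mu$, and part (c) shows that this assertion is false. Section 5 locates the error in [1] and checks that (b) covers every parameter value at which the argument of [1] works.

## 2. Previous work and what is new

Haenggi [4] introduced the geometric model, which is the case $\varrho=0$. The theorem for general $\varrho$ is due to Pinto and Win [1, 2] and is restated in [3]. Their proof has two halves.

- For small $\lambda$, they tile the plane with hexagons, each cut into six triangles. They argue geometrically that no edge crosses a circuit of suitably filled hexagons, and then invoke the critical probability of the triangular lattice. Optimising the hexagon size gives $\lambda_c^{\rm weak}\ge\mu/40.9$ (see also [5]).
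- For large $\lambda$, they construct a dependent bond percolation. They extract an independent subfamily of bonds from each lattice path and run a Peierls argument with the resulting bound.

For $\varrho=0$, Sarkar and Haenggi [5] prove $\lambda_c^{\rm out}\ge\mu$ by a short branching-process comparison. That argument explores outgoing edges, so it does not control $K^{\rm in}$ or $K^{\rm weak}$. Their supercritical bounds in the plane use the rolling-ball method of Balister and Bollobás together with 1-independent percolation.

Vaze [6], also for $\varrho=0$, treats the subcritical phase by adapting Gouéré's multiscale method [7]. He also proposes a short supercritical argument, but its constants $\epsilon$ and $N_1$ are chosen after $\lambda$, so as written it does not bound $\lambda_c$.

The contributions of this paper are as follows.

1. **The subcritical half uses no result from percolation theory.** A count of induced paths replaces the tiling, the non-crossing lemma and the lattice threshold. It treats all four components at once, improves the constant, and bounds the mean cluster size.
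2. **The supercritical half uses no dependent percolation.** Paths run along the centre lines of the blocks, so a block needs no safety margin outside itself. The blocks are therefore independent.
3. **The statement is corrected** by part (c). I have not found this correction in the literature.

The general techniques are classical. Restricting a first moment to induced, or shortcut-free, paths is used for other models, for example in [8]. Comparing a continuum model with a lattice model goes back to Gilbert [9].

Sections 3 and 4 contain the entire proof of the phase transition.

## 3. Monotonicity and the subcritical phase

If $\varrho\ge\varrho_{\max}$, then (1) never holds, so there are no edges. From now on let $\varrho<\varrho_{\max}$.

Adding nodes destroys no edge. By superposition of Poisson processes, $\theta^\diamond$ is therefore nondecreasing in $\lambda$. Also, both $K^{\rm out}$ and $K^{\rm in}$ contain $K^{\rm strong}$ and are contained in $K^{\rm weak}$. This proves (a) except for the lower bound, which is given by the next proposition.

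**Proposition 1.** If $\lambda<\mu/24$, then $\mathbb E|K^{\rm weak}|\le(1-24\lambda/\mu)^{-1}$.

*Proof.* Call distinct points $x,y\in\mathbb R^2$ *linked* if $|x-y|<\max(R(x),R(y))$. This relation depends only on $\Psi$. By (2), weakly adjacent nodes are linked.

Distinct points $x_0,\dots,x_n$ form an *induced path* if $x_i$ and $x_j$ are linked exactly when $|i-j|=1$. Let $N_n$ be the number of induced paths of nodes with $n$ steps and $x_0=0$. A chain of linked nodes from $0$ to a given node with the fewest steps is induced. Hence $|K^{\rm weak}|\le\sum_{n\ge0}N_n$.

Fix distinct points $x_0=0,x_1,\dots,x_n$, and put $\ell_i=|x_i-x_{i-1}|$. For each of the $2^n$ sequences $t=(t_1,\dots,t_n)$ with $t_i\in\{i-1,i\}$, define the deterministic set
$$U_t=\bigcup_{i=1}^n B(x_{t_i},\ell_i/2).$$

Suppose the points form an induced path. Then we can choose $t$ with $R(x_{t_i})>\ell_i$ for all $i$, so that $U_t$ contains no eavesdropper. If the $i$th and $j$th discs meet, then
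$$|x_{t_i}-x_{t_j}|<\frac{\ell_i+\ell_j}{2}<\max\big(R(x_{t_i}),R(x_{t_j})\big),$$
so their centres are equal or linked. As the path is induced, $|t_i-t_j|\le1$, and hence $|i-j|\le2$. Thus no point lies in more than three of the discs, and
$$\operatorname{area}(U_t)\ge\frac13\sum_i\frac{\pi\ell_i^2}{4}=\frac{\pi}{12}\sum_i\ell_i^2 .$$

A fixed set of area $A$ contains no eavesdropper with probability $e^{-\mu A}$. A union bound over those $t$ that satisfy the area inequality gives
$$\mathbb P(x_0,\dots,x_n\text{ is an induced path})\le 2^n\prod_{i=1}^n e^{-\mu\pi|x_i-x_{i-1}|^2/12}.$$

The process $\Phi$ is independent of $\Psi$, and its ordered $n$-tuples of distinct points have intensity $\lambda^n\,dx_1\cdots dx_n$ (the Mecke formula [10, Chapter 4]). Therefore
$$\mathbb E N_n\le\Big(2\lambda\int_{\mathbb R^2}e^{-\mu\pi|y|^2/12}\,dy\Big)^n=\Big(\frac{24\lambda}{\mu}\Big)^n. \tag{3}$$
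Summing over $n$ finishes the proof. ∎

## 4. The supercritical phase

We use the textbook Peierls bound for independent site percolation.

> **(P)** If the sites of $\mathbb Z^2$ are bad independently with probability $q\le1/12$, then with probability at least $1/4$ there is an infinite self-avoiding nearest-neighbour path of good sites starting at $0$.

For completeness, here is the count. If there is no such path, then by planar duality [11, Chapter 2] either $0$ is bad, or $0$ is surrounded by a circuit of bad sites in which diagonal steps are allowed. A surrounding circuit with $n\ge4$ sites contains one of $(1,0),\dots,(n,0)$, so there are at most $n8^{n-1}$ of them. The probability of failure is thus at most $\sum_{n\ge1}n8^{n-1}q^n=q/(1-8q)^2\le3/4$.

**Proposition 2.** If $\mu r_0^2<1/48$, then $\theta^{\rm strong}\ge1/4$ for all sufficiently large $\lambda$.

*Proof.* Choose $r>r_0$ with $4\mu r^2<1/12$. Since $C(r)+\varrho<C(0+)$, continuity gives an $\varepsilon\in(0,r)$ with
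$$C(2\varepsilon)>C(r-\varepsilon)+\varrho. \tag{4}$$

Tile the plane by the squares $Q_v=2rv+[-r,r)^2$, $v\in\mathbb Z^2$. Call $Q_v$ *good* if

- it contains no eavesdropper, and
- it is covered by the discs $B(x,\varepsilon)$ with $x\in\Phi\cap Q_v$.

Different squares are good independently, with the same probability. The first condition fails with probability at most $4\mu r^2<1/12$. The second holds as soon as $\Phi$ meets every cell of a fixed finite partition of $Q_v$ into squares of diameter less than $\varepsilon$, so its probability tends to $1$ as $\lambda\to\infty$.

For large $\lambda$, (P) therefore gives, with probability at least $1/4$, an infinite path of good squares starting at $Q_0$. Join their consecutive centres by segments to obtain an unbounded connected set $\Gamma\ni0$. For $z\in\Gamma$, the disc $B(z,r)$ lies in the union of two consecutive squares of the path, so $R(z)\ge r$.

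Let $S$ be the set of nodes $x$ for which $B(x,\varepsilon)$ meets $\Gamma$. Then $0\in S$, and $R>r-\varepsilon$ on $S$. By (1) and (4), two nodes of $S$ whose discs intersect are strongly adjacent. These open discs cover $\Gamma$. Since $\Gamma$ is connected, so is their intersection graph, and hence $S\subseteq K^{\rm strong}$. Since $\Gamma$ is unbounded, $S$ is infinite. ∎

This completes the proof of (a) and (b).

## 5. Why the original statement needs correcting

If $x\to y$ and $z$ lies on the segment $[x,y]$, then (2) gives
$$R(z)\ge R(x)-|x-z|>|x-y|-|x-z|=|z-y|. \tag{5}$$

*Proof of (c).* Let $V=\{z:R(z)>r_0\}$. We first show that if $x\to y$, then every point of $[x,y]$ is within distance $r_0$ of a point of $V$. If $|x-y|\le r_0$, this holds because $x\in V$ by (2). Otherwise it holds because, by (5), all points $z\in[x,y]$ with $|z-y|\ge r_0$ belong to $V$.

Tile the plane by squares with diagonal $r_0$, and call a square *empty* if it contains no eavesdropper. Every square that meets $V$ is empty. Squares are empty independently, with probability $e^{-\mu r_0^2/2}\le e^{-4}$.

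Call two squares *near* if their distance is at most $2r_0$. Since $2r_0$ is less than three side lengths, each square is near at most $7^2-1=48$ others. Consider sequences of $n+1$ distinct empty squares that start at a given square and in which consecutive squares are near. Their expected number is at most $(48e^{-4})^n$, which tends to $0$. So almost surely all clusters of empty squares under nearness are finite.

The union of the edge segments of $K^{\rm weak}$ is connected, and it is covered by the closed $r_0$-neighbourhoods of the empty squares. These neighbourhoods form a locally finite family, and those from different clusters are disjoint. The union is therefore covered by the neighbourhoods from a single cluster, so it is bounded. Hence $K^{\rm weak}$ is almost surely finite, for every $\lambda$. ∎

**An explicit counterexample.** Take the gain $g(r)=1/(1+r^4)$, which is one of the models in [1, Section II-A]. Let $P/\sigma^2=10$ and $\varrho=1<\log_2 11=\varrho_{\max}$. Then $r_0^4=11/9>1$. For $\mu=8$, no density of nodes produces percolation of any of the four types.

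**The error in [1].** The proof of Lemma 3.2 there requires a rectangle of area at least $4r_{\rm free}^2$ to be free of eavesdroppers. Here $C(r_{\rm free})=C(\sqrt5\,d)-\varrho$, and $d$ is the lattice spacing. The proof asserts that the probability $q$ of a closed bond can be made small enough by taking $d$ small and $\lambda$ large. But as $d\downarrow0$, the radius $r_{\rm free}$ decreases to $r_0$, which need not be $0$. So we always have $q\ge1-e^{-4\mu r_0^2}$.

Condition (27) of [1] requires $q<0.174^{N_e}$ with $N_e\ge7$, which forces $\mu r_0^2<10^{-5}$. Thus part (b) contains every case in which that argument applies.

**The intermediate range.** Adding eavesdroppers only deletes edges, so $\lambda_c^\diamond$ is nondecreasing in $\mu$. When $r_0>0$, parts (b) and (c) therefore give a threshold
$$\frac1{48r_0^2}\le\mu_*^\diamond\le\frac8{r_0^2}$$
such that $\lambda_c^\diamond$ is finite for $\mu<\mu_*^\diamond$ and infinite for $\mu>\mu_*^\diamond$. We do not determine its exact value or the behaviour at $\mu=\mu_*^\diamond$.

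## 6. Two complements

Neither of these is used above.

**Higher dimensions.** The proofs of (a) and (b) work in $\mathbb R^d$ for every $d\ge2$. In Proposition 1, the constant $24$ becomes $6\cdot2^d$. In Proposition 2, use a two-dimensional layer of cubes of side $2r$; the hypothesis becomes $\mu(2r_0)^d<1/12$.

**A better constant from a deeper theorem.** Bollobás and Riordan [12] proved that if the cells of a planar Poisson–Voronoi tessellation are coloured black independently with probability $p<1/2$, then almost surely every component of the black region is bounded. Together with (5), this gives
$$\lambda_c^{\rm weak}\ge\mu,$$
which extends the bound $\lambda_c^{\rm out}\ge\mu$ of [5] to all four types.

To see this, take the Voronoi tessellation of $\Phi\cup\Psi$ and colour the cells of $\Phi$ black, so that $p=\lambda/(\lambda+\mu)$. By (5), every point of an edge between two points of $\Phi$ is closer to $\Phi$ than to $\Psi$, and so is black. For $\lambda<\mu$, all weak components of the graph on $\Phi$ are therefore finite. The added node $0$ almost surely has finite degree, by (3) with $n=1$, which holds for every $\lambda$. Hence $K^{\rm weak}$ is almost surely finite.
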